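\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\fS{\mathfrak{S}}
\newcommand\cC{\mathcal{C}}
\newcommand\cX{\mathcal{X}}
\newcommand\cP{\mathcal{P}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[Purely loxodromic subgroups]{Purely loxodromic subgroups of hierarchically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koberda, Mangahas and Taylor proved that finitely generated purely loxodromic subgroups of a right-angled Artin group embed quasi-isometrically in the extension graph. We extend their theorem to every hierarchically hyperbolic group whose top-level hyperbolic space is a quasi-tree. In an arbitrary hierarchically hyperbolic group, such as a mapping class group, the same conclusion holds for subgroups whose limit set is a Cantor set. Both results come from a criterion for general actions on hyperbolic spaces. We also show that the theorem does not extend to the contact graphs of all cocompact CAT(0) square complexes.
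\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
A group acting on a hyperbolic space is \emph{purely loxodromic} if each of its infinite order elements acts loxodromically. This condition is necessary for the orbit map of a finitely generated group to be a quasi-isometric embedding. It is not sufficient, as one sees from the fiber of a hyperbolic free-by-cyclic group. Kapovich \cite{Kap} showed that it is insufficient even for acylindrical actions with quasiconvex orbits.

Right-angled Artin groups behave better. Let $\Gamma$ be a finite connected graph with at least two vertices which is not a join. The main theorem of Koberda, Mangahas and Taylor \cite[Theorem 1.1]{KMT} says that three conditions on a finitely generated $H<A(\Gamma)$ are equivalent: $H$ embeds quasi-isometrically in the extension graph $\Gamma^e$, it is stable in $A(\Gamma)$, and it is purely loxodromic on $\Gamma^e$.

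This theorem has since been extended one family at a time. Tran \cite{Tran} treated right-angled Coxeter groups acting on their contact graphs, and Chesser and Leininger \cite{CL} the genus two handlebody group. The broadest extension we know of, due to Balasubramanya, Chesser, Kerr, Mangahas and Trin \cite{BCKMT}, covers graph products of infinite groups. For mapping class groups \cite{BBKL} and general Coxeter groups \cite{CCT} there are versions which assume that $H$ is undistorted.

Abbott, Behrstock and Durham \cite{ABD} extended the equivalence of the first two conditions to all hierarchically hyperbolic groups. In the introduction to that paper they ask under what hypotheses the third condition can be added. We show that one feature of $\Gamma^e$ suffices, namely that it is a quasi-tree. We then drop the hypothesis on the ambient group in favor of a hypothesis on the limit set of $H$. Neither result assumes that $H$ is undistorted or finitely presented, or that the ambient group has a splitting or a cubulation.

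\subsection{Main results}
For a hierarchically hyperbolic group $(G,\fS)$, we write $\cC S$ for the top-level hyperbolic space. The word ``loxodromic'' refers to the action on this space.

\begin{thm}\label{t:main}
Let $(G,\fS)$ be a hierarchically hyperbolic group such that $\cC S$ is a quasi-tree, and let $H<G$ be finitely generated. Consider the following conditions.
\begin{itemize}
\item[(1)] The orbit maps $H\to\cC S$ are quasi-isometric embeddings.
\item[(2)] $H$ is a stable subgroup of $G$.
\item[(3)] $H$ is purely loxodromic.
\end{itemize}
Then (1) and (3) are equivalent, and they imply (2). If every Morse element of $G$ is loxodromic, then all three are equivalent.
\end{thm}

The theorem of \cite{KMT} is the case $G=A(\Gamma)$. Theorem \ref{t:relative} gives a version which needs no cocompactness and allows relatively hierarchically hyperbolic structures, such as those on graph products \cite{BR}.

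Let $X$ be a hyperbolic space. A \emph{gap} in a set $\Lambda\subset\partial X$ is a partition of $\Lambda$ into two nonempty sets at positive distance in a visual metric. We call $\Lambda$ \emph{gapped} if any two of its points lie on opposite sides of some gap. Every subset of the boundary of a quasi-tree is gapped, and so is every compact totally disconnected subset of any boundary.

\begin{thm}\label{t:cantor}
Let $(G,\fS)$ be any hierarchically hyperbolic group, and let $H<G$ be finitely generated, with limit set $\Lambda(H)\subset\partial\cC S$. The following are equivalent.
\begin{itemize}
\item[(1)] $H$ is virtually free, and the orbit maps $H\to\cC S$ are quasi-isometric embeddings.
\item[(2)] $H$ is purely loxodromic, and $\Lambda(H)$ is compact and totally disconnected.
\item[(3)] $H$ is purely loxodromic, and $\Lambda(H)$ is gapped.
\end{itemize}
\end{thm}

For proper actions on proper spaces, results of this kind follow from Bowditch's work on convergence actions on Cantor sets \cite{Bow}. Here the difficulty is that $\cC S$ is not locally compact, and balls are not known in advance to contain finitely many points of an $H$--orbit. We do not know whether ``gapped'' can be weakened to ``totally disconnected'' when $\Lambda(H)$ is not assumed compact.

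Both theorems rest on a criterion that makes no reference to an ambient group. Let $H$ act on $X$ by isometries, and let $o\in X$. A \emph{bounded IP-sequence} is a sequence of distinct elements $g_1,g_2,\ldots$ of $H$ for which the set
\[\{g_{i_1}g_{i_2}\cdots g_{i_k}o\mid k\geq1,\ i_1<i_2<\cdots<i_k\}\]
is bounded. Any infinite subgroup with bounded orbits contains such a sequence.

\begin{thm}\label{t:criterion}
Let a finitely generated group $H$ act by isometries on a geodesic hyperbolic space $X$. Assume one of the following.
\begin{itemize}
\item[(a)] $X$ is a quasi-tree.
\item[(b)] $\Lambda(H)$ is gapped, the finite subgroups of $H$ have bounded order, and every infinite subgroup of $H$ contains a loxodromic element.
\end{itemize}
Then the orbit maps $H\to X$ are quasi-isometric embeddings if and only if $H$ contains no bounded IP-sequence.
\end{thm}

\subsection{Motivation from mapping class groups}
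Let $S$ be an orientable surface of finite type and complexity at least two. Then $\Mod(S)$ is hierarchically hyperbolic, with the curve graph as its top-level space \cite{BHS2}. A finitely generated subgroup is convex cocompact exactly when it embeds quasi-isometrically in the curve graph \cite{Ham,KL}. Farb and Mosher \cite{FM} asked whether it is enough for the subgroup to be purely pseudo-Anosov. Bestvina, Bromberg, Kent and Leininger \cite{BBKL} proved that it is enough for undistorted subgroups. Theorem \ref{t:cantor} provides a topological condition instead.

\begin{cor}
A finitely generated subgroup of $\Mod(S)$ is virtually free and convex cocompact if and only if it is purely pseudo-Anosov and its limit set in the boundary of the curve graph is compact and totally disconnected.
\end{cor}

\subsection{Motivation from cubical geometry}
The \emph{contact graph} of a CAT(0) cube complex has a vertex for each hyperplane, with two vertices adjacent when the carriers meet. It is always a quasi-tree \cite{Hag}. If the complex has a factor system, then a group acting geometrically on it is hierarchically hyperbolic, and the top-level space can be taken equivariantly quasi-isometric to the contact graph \cite[Sections 8 and 13]{BHS1}. Universal covers of compact special cube complexes have factor systems, and so do many other cube complexes \cite{BHS1,HS}.

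\begin{cor}\label{c:cubical}
Let $G$ act geometrically on a CAT(0) cube complex with a factor system. A finitely generated subgroup of $G$ embeds quasi-isometrically in the contact graph if and only if it is purely loxodromic on that graph.
\end{cor}

One would like to remove the factor system, since cocompact cube complexes need not have one \cite{She}. This is impossible, already in dimension two.

\begin{thm}\label{t:example}
There are a compact nonpositively curved square complex $Q$ and a finitely generated, free, undistorted subgroup $H<\pi_1Q$ with the following properties. The group $H$ is purely loxodromic on the contact graph of $\widetilde Q$, its orbit maps to that graph are not quasi-isometric embeddings, and it is not stable.
\end{thm}

\subsection{Organization of paper}
Section \ref{s:background} collects the results we quote. Section \ref{s:recurrence} relates IP-sequences to topological recurrence. In Section \ref{s:cuts} we introduce cuts, which stand in for hyperplanes, and prove Theorem \ref{t:criterion}. Section \ref{s:hhs} shows that a bounded IP-sequence forces some proper domain to have infinite stabilizer. Theorems \ref{t:main} and \ref{t:cantor} are deduced in Section \ref{s:proofs}. Section \ref{s:example}, which is independent of the rest, proves Theorem \ref{t:example}.

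\section{Background}\label{s:background}

\subsection{Coarse geometry}
Let $X$ be a geodesic hyperbolic space, not necessarily proper. The Gromov product $(x\cdot y)_w=\frac12(d(x,w)+d(y,w)-d(x,y))$ extends to $x,y\in X\cup\partial X$. We fix $\delta$ so that
\[(x\cdot z)_w\geq\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta
\quad\text{and}\quad
(u\cdot x)_w+(w\cdot x)_u\geq d(u,w)-\delta\]
for all $x,y,z\in X\cup\partial X$ and $u,w\in X$. A partition $\Lambda=\Lambda_+\sqcup\Lambda_-$ into nonempty sets is a gap exactly when $(\xi\cdot\eta)_o$ is bounded over $\xi\in\Lambda_+$ and $\eta\in\Lambda_-$.

A \emph{quasi-tree} is a geodesic space quasi-isometric to a tree. It has the \emph{bottleneck property} \cite{Man}: for some $\Delta$, any two points have a midpoint $m$ such that every path between them meets the closed $\Delta$--ball about $m$.

When $H$ acts on $X$ we fix $o\in X$, write $d(g,h)=d(go,ho)$, and abbreviate Gromov products in the same way. \emph{Boundedness and diameter of subsets of $H$ always refer to $d$.} The limit set $\Lambda(H)$ consists of the points of $\partial X$ which are limits of sequences in $Ho$. Cayley graphs are taken with respect to finite generating sets.

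A finitely generated subgroup $H$ of a finitely generated group $G$ is \emph{stable} \cite{DT} if it is undistorted and any two quasi-geodesics of $G$ with the same endpoints in $H$ lie at Hausdorff distance bounded in terms of their constants. An infinite order element is \emph{Morse} if it generates a stable subgroup. Stable subgroups are hyperbolic, and their infinite order elements are Morse.

\subsection{Hierarchically hyperbolic groups}\label{s:hhgback}
We refer to \cite{BHS2} for the full definition and list the parts we use. A hierarchically hyperbolic structure on a connected graph $\cX$ includes a set $\fS$ of \emph{domains}, uniformly hyperbolic spaces $\cC U$ for $U\in\fS$, and coarse projections $\cX\to\cC U$. We write $d_U$ for distance after projecting. Domains are partially ordered by \emph{nesting}, with a largest element $S$, and two incomparable domains are either \emph{orthogonal} or \emph{transverse}. If $U$ is properly nested in $V$ or transverse to it, there is a uniformly bounded set $\rho^U_V\subset\cC V$. In a \emph{relative} structure, the spaces of minimal domains need not be hyperbolic.

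In either case, the following hold for some $E\geq1$.
\begin{itemize}
\item[(H1)] Chains in $\fS$ have at most $E$ elements, and sets of pairwise non-transverse domains are finite.
\item[(H2)] If $U,V$ are transverse, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\leq E$ for all $x\in\cX$.
\item[(H3)] Given $W\in\fS$ and $x,y\in\cX$, there are at most $Ed_W(x,y)+E$ domains properly nested in $W$ such that every $U$ properly nested in $W$ with $d_U(x,y)>E$ is nested in one of them.
\item[(H4)] The distance $d_\cX(x,y)$ is bounded in terms of $\sup_Ud_U(x,y)$.
\item[(H5)] Any two vertices are joined by an $(E,E)$--quasi-geodesic sequence of vertices $p_0,\ldots,p_n$ such that $d_U(p_0,p_i)\leq Ed_U(p_0,p_j)+E$ for all $U$ and all $i\leq j$.
\end{itemize}
The second half of (H1) is \cite[Lemma 2.2]{BHS2}, which depends only on the relations in $\fS$. Property (H5) holds for hierarchy paths \cite[Theorems 4.4 and 6.11]{BHS2}. The rest are axioms.

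A group acts \emph{by automorphisms} if it acts on the graph $\cX$, on the set $\fS$ preserving its relations, and by compatible isometries $\cC U\to\cC(gU)$ which respect the projections and the sets $\rho^U_V$ up to uniformly bounded error. It then acts on $\cC S$. The stabilizer of a domain $U\neq S$ has bounded orbits in $\cC S$, since it coarsely preserves $\rho^U_S$. A \emph{hierarchically hyperbolic group} is a group acting by automorphisms of a (non-relative) structure on its Cayley graph, with finitely many orbits of domains.

\begin{thm}\label{t:known}
Let $(G,\fS)$ be a hierarchically hyperbolic group.
\begin{itemize}
\item[(1)] The finite subgroups of $G$ have bounded order \cite{HHP}.
\item[(2)] Each finitely generated subgroup of $G$ is virtually abelian or contains a nonabelian free group \cite{DHS}.
\item[(3)] The action on $\cC S$ is acylindrical \cite{BHS1}. Hence a finitely generated subgroup whose orbit map is a quasi-isometric embedding is stable \cite{AM}.
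\end{itemize}
\end{thm}

By (1) and (2), every infinite subgroup of $G$ has an element of infinite order.

\subsection{Splittings over finite subgroups}
By a \emph{splitting} we mean a nontrivial amalgam or an HNN extension over a finite subgroup. If the group is finitely generated, so are the vertex groups. A subset $B$ of a group $K$ is \emph{almost invariant} if the symmetric difference of $Bk$ and $B$ is finite for all $k\in K$. The next two results are needed only for case (b) of Theorem \ref{t:criterion}.

\begin{thm}[Relative Stallings theorem \cite{Swa,DD}]\label{t:stallings}
Let $K$ be finitely generated, let $B\subset K$ be almost invariant with $B$ and $K\setminus B$ infinite, and let $P<K$ satisfy $BP=B$. Then $K$ has a splitting with $P$ contained in a vertex group.
\end{thm}

Indeed, by the Almost Stability Theorem of \cite{DD}, the sets differing finitely from $B$ are the vertices of a $K$--tree. Its edge stabilizers are finite, no vertex is fixed by $K$, and $P$ fixes $B$.

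\begin{thm}[Linnell's accessibility theorem \cite{Lin}]\label{t:linnell}
Let $K_0$ be finitely generated, with finite subgroups of bounded order. There is no infinite sequence of infinite groups $K_0>K_1>\cdots$ in which each $K_{i+1}$ is a vertex group of a splitting of $K_i$.
\end{thm}

\section{Recurrence}\label{s:recurrence}

The first two lemmas adapt Birkhoff's recurrence theorem and Furstenberg's observation that return times contain IP-sets; see \cite{Fur}.

Let a countable group $H$ act by homeomorphisms on a metrizable space. For a point $z$, let $\omega(z)$ be the set of limits of sequences $h_nz$ with the $h_n$ distinct. This set is closed and invariant. We call $z$ \emph{recurrent} if $z\in\omega(z)$. We call a nonempty compact set $Z$ \emph{returning} if $\omega(z)$ meets $Z$ for every $z\in Z$.

\begin{lem}\label{l:birkhoff}
Every returning set contains a recurrent point.
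\end{lem}
\begin{proof}
By Zorn's lemma and compactness of $Z$, there is a set $\Omega$ which is minimal among closed invariant sets meeting $Z$. Take $z\in\Omega\cap Z$. Then $\omega(z)$ is a closed invariant subset of $\Omega$ meeting $Z$. So it equals $\Omega$ and contains $z$.
\end{proof}

Give $\Z^H$ the product topology and the action $(hf)(x)=f(h^{-1}x)$. In the next two lemmas, $H$ acts on $X$ and contains no bounded IP-sequence.

\begin{lem}\label{l:norec}
If $f\in\Z^H$ and the set $\{x\mid f(x)=f(1)\}$ is bounded, then $f$ is not recurrent.
\end{lem}
\begin{proof}
Suppose $f$ is recurrent. For each finite $F\subset H$, infinitely many $u$ satisfy $f(ux)=f(x)$ for all $x\in F$. Choose distinct $u_1,u_2,\ldots$ inductively so that $u_n$ has this property for the set of products $u_{i_k}\cdots u_{i_1}$ with $k\geq0$ and $n>i_k>\cdots>i_1$. Then $f$ takes the value $f(1)$ on all products with decreasing indices, so these form a bounded set. As $d(1,x^{-1})=d(1,x)$, the elements $u_n^{-1}$ form a bounded IP-sequence.
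\end{proof}

\begin{lem}[Bounded paths are short]\label{l:short}
Let $Y$ be a Cayley graph of a finitely generated subgroup of $H$. For each $r$, the embedded paths in $Y$ of diameter at most $r$ have bounded length. In particular, bounded connected subgraphs of $Y$ are finite.
\end{lem}
\begin{proof}
Suppose this fails for $r$. Let $Z\subset\{0,1\}^H$ consist of the indicator functions of the sets of diameter at most $r$ which contain embedded paths of every length starting at $1$. Then $Z$ is nonempty, and it is compact because $Y$ is locally finite. By K\"onig's lemma, the support of any $f\in Z$ contains an embedded ray $y_0,y_1,\ldots$. Each $y_n^{-1}f$ lies in $Z$, so $Z$ is returning. This contradicts Lemmas \ref{l:birkhoff} and \ref{l:norec}.
\end{proof}

\section{Cuts and quasi-isometric embeddings}\label{s:cuts}

Until the proof of Theorem \ref{t:criterion}, we assume that $H$ is finitely generated, acts on the hyperbolic space $X$, and contains no bounded IP-sequence.

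\subsection{Cuts and crossings}
A \emph{$C$--cut} is a function $f\colon H\to\Z$ such that
\begin{equation}\label{e:cut}
|f(x)-f(y)|-C\leq d(x,y)\leq|f(x)|+|f(y)|+C\qquad\text{for all }x,y\in H.
\end{equation}
A \emph{cut} is a $C$--cut for some $C\geq0$. The model is the signed distance to a bounded set separating $X$. The $C$--cuts form a closed invariant subset of $\Z^H$, and those with $|f(1)|$ at most a given constant form a compact set. Level sets of cuts are bounded, so by Lemma \ref{l:norec} no cut is recurrent.

Fix $C$, a finitely generated subgroup $K<H$, and a Cayley graph $Y$ of $K$. Choose a positive integer $c$ such that every $C$--cut changes by at most $c$ along each edge of $Y$. For an integer $D>c$, a \emph{$D$--crossing} of a $C$--cut $f$ is an embedded path in $Y$ with $f\geq D$ at one end, $f\leq-D$ at the other, and $|f|<D$ at all interior vertices.

Any embedded path on which $f$ takes a value $\geq D$ and a value $\leq-D$ contains a $D$--crossing. A $D$--crossing has an interior vertex, and $|f|\leq D+c$ along it. By \eqref{e:cut} and Lemma \ref{l:short}, its length is bounded in terms of $D$, independently of $f$.

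Let $\cP_1\supset\cP_2\supset\cdots$ be $K$--invariant sets of finite embedded paths in $Y$, each closed under taking subpaths. Call a $D$--crossing \emph{admissible} if it lies in $\cP_D$. The next lemma plays the part of the bound on cancellation diameter in \cite{KMT}.

\begin{lem}[Finitely many crossings]\label{l:localize}
Suppose that for every $D>c$, some $C$--cut has an admissible $D$--crossing. Then there is a single $C$--cut which has an admissible $D$--crossing for every $D>c$, and has only finitely many for each sufficiently large $D$.
\end{lem}
\begin{proof}
Let $Z_D$ be the set of $C$--cuts $f$ such that $|f(1)|\leq c$ and $1$ lies on an admissible $D'$--crossing of $f$ for every $D'$ with $c<D'\leq D$. By the length bound, these conditions involve only finitely many values of $f$. So the $Z_D$ form a decreasing sequence of compact sets.

An admissible $D$--crossing of $f$ contains an admissible $(D-1)$--crossing, and so on down to a $(c+1)$--crossing. If $y$ is an interior vertex of the last one, then $y^{-1}f\in Z_D$. Hence each $Z_D$ is nonempty, and so is $Z=\bigcap_DZ_D$.

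Suppose no $f\in Z$ is as required. Then each $f\in Z$ has infinitely many admissible $D$--crossings, for arbitrarily large $D$. A vertex lies on only finitely many $D$--crossings. So for every $D$ there are infinitely many $y$ with $y^{-1}f\in Z_D$, and we may pick distinct elements $y_D$ with $y_D^{-1}f\in Z_D$. A subsequence of these cuts converges to a point of $Z$. Thus $Z$ is returning, and Lemma \ref{l:birkhoff} produces a recurrent cut, which is impossible.
\end{proof}

\subsection{Tangled subgroups}
Call $\Sigma\subset H$ \emph{uncut} if for every $C$ there is a $D$ such that no $C$--cut takes both a value $\geq D$ and a value $\leq-D$ on $\Sigma$. If $\Sigma$ is uncut and $F\subset H$ is finite, then every subset of $\Sigma F$ is uncut, by \eqref{e:cut}. Call a finitely generated subgroup $K<H$ \emph{tangled} if some Cayley graph of $K$ has an infinite connected subgraph whose vertex set is uncut. Cuts are always defined on the whole of $H$.

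\begin{prop}\label{p:tangled}
If the orbit map $H\to X$ is not a quasi-isometric embedding, then $H$ is tangled.
\end{prop}
\begin{proof}
Fix a Cayley graph $Y$ of $H$. We write $[x,z]$ for a geodesic in $Y$, while Gromov products are computed in $X$.

We first show that the products $(x\cdot z)_y$ with $y\in[x,z]$ are unbounded. Suppose they are at most $R$. Then $[x,z]$ has diameter at most $2d(x,z)+4R$. By Lemma \ref{l:short} there is an $L$ such that $d(x,z)\geq2R+2\delta+1$ whenever $[x,z]$ has length at least $L$. Subdivide such a geodesic at vertices $x_0,\ldots,x_n$ into pieces of length between $L$ and $2L$. We claim that $(x_0\cdot x_{i+1})_{x_i}\leq R+\delta$ for all $i$. This is clear for $i=0$. If it holds for $i-1$, then
\[(x_0\cdot x_{i-1})_{x_i}=d(x_{i-1},x_i)-(x_0\cdot x_i)_{x_{i-1}}>R+\delta,\]
and the claim for $i$ follows from hyperbolicity and $(x_{i-1}\cdot x_{i+1})_{x_i}\leq R$. Therefore $d(x_0,x_{i+1})\geq d(x_0,x_i)+1$. So $d(x_0,x_n)\geq n$, and the orbit map is a quasi-isometric embedding, contrary to assumption.

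After translating, we have geodesics $[x_n,z_n]$ through $1$ with $(x_n\cdot z_n)_1\to\infty$. A subsequence of the segments $[1,z_n]$ converges to a geodesic ray $\gamma$ in $Y$. We show that $\gamma$ is uncut.

Let $\cP_D$ consist of the paths $\alpha$ which lie in some geodesic $[x,z]$ with $(x\cdot z)_y\geq D$ for every vertex $y$ of $\alpha$. Each finite subpath of $\gamma$ belongs to every $\cP_D$. If $\gamma$ is not uncut, then the hypothesis of Lemma \ref{l:localize} holds for some $C$. Let $f$ be the cut it provides, and choose $D_0$ so that $f$ has finitely many admissible $D_0$--crossings. Let $M$ be the finite set of vertices of all geodesics in $Y$ with both endpoints on such crossings. Choose
\[D>\max_M|f|+2D_0+2c+2C.\]

Let $\alpha$ be an admissible $D$--crossing of $f$, with $[x,z]$ as in the definition of $\cP_D$. Pick $y\in\alpha$ with $|f(y)|\leq c$. Both $d(x,y)$ and $d(z,y)$ are at least $D$, so \eqref{e:cut} gives $|f(x)|,|f(z)|\geq D_0$. If $f(x)$ and $f(z)$ had opposite signs, then
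\[d(x,z)\geq|f(x)|+|f(z)|-C\geq d(x,y)+d(y,z)-2c-3C,\]
contradicting $(x\cdot z)_y\geq D$. So they have the same sign, and $f$ has the opposite sign at one endpoint $w$ of $\alpha$.

It follows that each of the subpaths $[x,w]$ and $[w,z]$ contains a $D_0$--crossing. A vertex $y'$ of either crossing satisfies $d(y,y')\leq D_0+2c+C$, and hence $(x\cdot z)_{y'}\geq D_0$. So both crossings are admissible, and $w\in M$. This contradicts $|f(w)|\geq D$.
\end{proof}

This proposition is all we need for quasi-trees. For case (b) we use two further steps.

\begin{prop}\label{p:split}
Let $K<H$ be tangled, and suppose that some cut is unbounded both above and below on $K$. Then $K$ has a splitting with a tangled vertex group.
\end{prop}
\begin{proof}
Let $\Sigma$ be an infinite connected uncut set in a Cayley graph $Y$ of $K$. Apply Lemma \ref{l:localize} with every $\cP_D$ equal to the set of all finite embedded paths. We obtain a $C$--cut $f$ which is unbounded above and below on $K$. Fix $D>c$ so large that $f$ has finitely many $D$--crossings, and that $D$ serves for $\Sigma$ and $C$ in the definition of uncut.

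Put $K^\pm=\{x\in K\mid\pm f(x)\geq D\}$. Both sets are infinite, and no edge joins them. The components of the subgraph spanned by $K\setminus(K^+\cup K^-)$ are finite by Lemma \ref{l:short}. Let $M$ be the union of the components adjacent to both $K^+$ and $K^-$. Each of these contains the interior of a $D$--crossing, so $M$ is finite. Let $A$ be the union of $K^+$ and all components adjacent to it. Every edge leaving $A$ has an endpoint in $M$, so $A$ is almost invariant. Both $A$ and its complement are infinite.

For $k\in K$, the set $k\Sigma$ misses $K^-$ or misses $K^+$. Being infinite and connected, it has an edge leaving each component that it meets. So $k\Sigma\subset A$ in the first case, and $k\Sigma\cap A\subset M$ in the second. Setting $B=\{k\in K\mid k\Sigma\subset A\}$, we conclude that
\[A\setminus M\subset Bx\subset A\qquad\text{for every }x\in\Sigma.\]
Thus $B$ is almost invariant, $B$ and $K\setminus B$ are infinite, and there are only finitely many sets $Bx$ with $x\in\Sigma$. The last statement means that $\Sigma\subset PF$, where $P=\{p\in K\mid Bp=B\}$ and $F$ is finite.

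By Theorem \ref{t:stallings}, $P$ lies in a vertex group $K'$ of a splitting of $K$. For each $x\in\Sigma$ choose $x'\in K'\cap xF^{-1}$. The set $\Sigma'$ of these elements is infinite and uncut. As $x,y$ range over adjacent vertices of $\Sigma$, the elements $(x')^{-1}y'$ take finitely many values. Adding them to a finite generating set of $K'$ makes $\Sigma'$ connected, so $K'$ is tangled.
\end{proof}

\begin{lem}\label{l:gap}
Let $\Lambda(H)=\Lambda_+\sqcup\Lambda_-$ be a gap. There is a cut $f$ such that $f(h_n)\to\pm\infty$ whenever $h_no$ converges to a point of $\Lambda_\pm$.
\end{lem}
\begin{proof}
Let $b$ bound the Gromov products at $o$ across the gap, and pick $\xi_\pm\in\Lambda_\pm$. For $h\in H$ we have $(h\xi_+\cdot h\xi_-)_h\leq b$. So one of the two points $h\xi_\pm\in\Lambda(H)$, which we call $\xi_h$, satisfies $(1\cdot\xi_h)_h\leq b+\delta$. Then $(h\cdot\xi_h)_1\geq d(1,h)-b-2\delta$. As $(h\cdot p)_1\leq d(1,h)$, hyperbolicity gives
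\begin{equation}\label{e:shadow}
(\xi_h\cdot p)_1\geq(h\cdot p)_1-b-3\delta\qquad\text{for all }p\in X\cup\partial X.
\end{equation}
Define $f(h)=\pm\lceil d(1,h)\rceil$ according as $\xi_h\in\Lambda_\pm$. If $\xi_g$ and $\xi_h$ lie on opposite sides of the gap, two applications of \eqref{e:shadow} give $(g\cdot h)_1\leq3b+6\delta$. Hence $f$ satisfies \eqref{e:cut} with $C=6b+12\delta+2$. If $h_no\to\xi\in\Lambda(H)$, then \eqref{e:shadow} gives $(\xi_{h_n}\cdot\xi)_1>b$ for large $n$, so $\xi_{h_n}$ is on the same side as $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
If the orbit map is a quasi-isometric embedding, then bounded subsets of $H$ are finite, so there is no bounded IP-sequence. For the converse, suppose that there is no bounded IP-sequence and that the orbit map is not a quasi-isometric embedding. Then $H$ is tangled, by Proposition \ref{p:tangled}.

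In case (a), let $\Delta$ be the bottleneck constant and let $d(g,h)>2\Delta$. Let $m$ be the midpoint of $go$ and $ho$ given by the bottleneck property. Let $O$ be the path component of $go$ in the complement of the closed $\Delta$--ball about $m$. Define $f(x)=\lceil d(xo,m)\rceil$ if $xo\in O$, and $f(x)=-\lceil d(xo,m)\rceil$ otherwise. Every geodesic from $O$ to its complement meets the ball, so $f$ is a $(2\Delta+2)$--cut. It satisfies $f(g)\geq d(g,h)/2$ and $f(h)\leq-d(g,h)/2$. It follows that every uncut set is bounded. By Lemma \ref{l:short}, $H$ is not tangled, a contradiction.

In case (b), let $K<H$ be tangled. It is infinite, so it contains a loxodromic element. The two fixed points of this element lie on opposite sides of a gap in $\Lambda(H)$. By Lemma \ref{l:gap} and Proposition \ref{p:split}, $K$ has a splitting with a tangled vertex group. Iterating from $K=H$ contradicts Theorem \ref{t:linnell}.
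\end{proof}

\section{IP-sequences in hierarchically hyperbolic spaces}\label{s:hhs}

In this section, $\cX$ is a connected, locally finite graph with a base vertex $x_0$ and a relatively hierarchically hyperbolic structure with countably many domains. The first lemma is a variant of the passing-up argument of \cite[Lemma 2.5]{BHS2}, which also underlies the compactness theorem in \cite{DHS}.

\begin{lem}\label{l:big}
If $x_1,x_2,\ldots$ are vertices with $d_\cX(x_0,x_n)\to\infty$, then there is a domain $U$ with $\sup_nd_U(x_0,x_n)=\infty$.
\end{lem}
\begin{proof}
Suppose not. Join $x_0$ to $x_n$ as in (H5). By local finiteness, a subsequence of these paths converges to an unbounded sequence $x_0=p_0,p_1,\ldots$ which satisfies the inequality in (H5). Each number
\[m_U=\sup_id_U(p_0,p_i)\leq E\sup_nd_U(x_0,x_n)+E\]
is finite. By (H4), the numbers $m_U$ are unbounded.

The \emph{level} of a domain is the largest size of a chain with that domain on top. Let $\ell$ be the greatest level on which $m_U$ is unbounded, and let $R$ bound $m_W$ on all higher levels. Call $U$ \emph{$j$--relevant} if it has level $\ell$ and $d_U(p_0,p_j)>E$. By (H3) and induction on $k\geq0$, at most $(ER+E)^k$ such domains are nested in any domain of level at most $\ell+k$. So the number of $j$--relevant domains is at most $(ER+E)^E$, for every $j$.

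On the other hand, infinitely many domains of level $\ell$ have $m_U>E^2+E$. By (H5), each of them is $j$--relevant for all large $j$. This is a contradiction.
\end{proof}

\begin{prop}\label{p:stabilizer}
Let a countable group $H$ act properly on $\cX$ by automorphisms. If $H$ contains a bounded IP-sequence for the action on $\cC S$, then some domain $U\neq S$ has infinite stabilizer in $H$.
\end{prop}
\begin{proof}
Put $\phi_U(h)=d_U(x_0,hx_0)$. Let $H\cup\{\infty\}$ be the one-point compactification of $H$, and let $\overline H$ be the closure of the image of
\[H\to(H\cup\{\infty\})\times[0,\infty]^{\fS\times H},\qquad h\mapsto\bigl(h,(\phi_U(gh))_{U,g}\bigr).\]
This is a compact metrizable space containing $H$ as an open dense subset. Left multiplication extends to an action on $\overline H$ by homeomorphisms, and each $\phi_U$ extends continuously with values in $[0,\infty]$. For $\xi\in\overline H\setminus H$, define
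\[\supp(\xi)=\{U\in\fS\mid\phi_U(\xi)=\infty\}.\]
This set is nonempty by Lemma \ref{l:big} and properness. It contains no transverse pair by (H2), so it is finite by (H1). For fixed $g$ and $U$, the difference $\phi_{gU}(gh)-\phi_U(h)$ is bounded in $h$. Hence $\supp(g\xi)=g\supp(\xi)$.

Let $(g_n)$ be a bounded IP-sequence, and let $\Pi_m$ be the set of products $g_{i_1}\cdots g_{i_k}$ with $m\leq i_1<\cdots<i_k$. The set $Z=\bigcap_m\overline{\Pi_m}\setminus H$ is compact. It is nonempty because it contains the accumulation points of $(g_n)$. If $\xi\in Z$, then $g_n\xi\in\overline{\Pi_n}\setminus H$, because $g_n\Pi_{n+1}\subset\Pi_n$. So $Z$ is returning, and Lemma \ref{l:birkhoff} gives a recurrent point $\xi\in Z$. As $\phi_S$ is bounded on $\Pi_1$, we have $S\notin\supp(\xi)$.

The compact space $\Omega=\overline{H\xi}$ is covered by the countably many closed sets
\[\Omega_U=\{\eta\in\Omega\mid\phi_U(\eta)=\infty\}.\]
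By Baire's theorem, some $\Omega_U$ has nonempty interior in $\Omega$. That interior meets $H\xi$, so after translating $U$ we may assume that it contains $\xi$. In particular $U\neq S$. By recurrence, $h\xi\in\Omega_U$ for infinitely many $h\in H$. For each of these, $h^{-1}U$ lies in the finite set $\supp(\xi)$. So $U$ has infinite stabilizer.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:cantor}}\label{s:proofs}

\begin{thm}\label{t:relative}
Let $\cX$ be a connected, locally finite graph with a relatively hierarchically hyperbolic structure such that $\fS$ is countable and $\cC S$ is a quasi-tree. Let a finitely generated group $H$ act properly on $\cX$ by automorphisms. Then the orbit maps $H\to\cC S$ are quasi-isometric embeddings if and only if every domain $U\neq S$ has finite stabilizer in $H$.
\end{thm}
\begin{proof}
The condition is necessary because these stabilizers have bounded orbits. If it holds, then Proposition \ref{p:stabilizer} excludes bounded IP-sequences, and Theorem \ref{t:criterion}(a) applies.
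\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose (3) holds. The stabilizer in $H$ of a domain $U\neq S$ has bounded orbits, so it has no element of infinite order. It is therefore finite, by Theorem \ref{t:known}. Theorem \ref{t:relative} now gives (1).

Suppose (1) holds. Then $H$ is hyperbolic, so its cyclic subgroups are undistorted, and (3) follows. Condition (2) follows from Theorem \ref{t:known}(3). Finally, infinite order elements of a stable subgroup are Morse, so (2) implies (3) when Morse elements are loxodromic.
\end{proof}

To recover \cite[Theorem 1.1]{KMT}, give $A(\Gamma)$ its structure from \cite{BHS1}. The contact graph and $\Gamma^e$ are both equivariantly quasi-isometric to $A(\Gamma)$ with the star metric of \cite{KK}. A nontrivial element which is not loxodromic lies in a subgroup isomorphic to $\Z^2$ (see \cite[Section 2]{KMT}), so it is not Morse.

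\begin{proof}[Proof of Theorem \ref{t:cantor}]
If (1) holds, then $H$ is purely loxodromic as above, and $\Lambda(H)$ is homeomorphic to the boundary of a virtually free group. This gives (2). In a compact totally disconnected metric space, any two points are separated by a partition into two compact sets. So (2) implies (3).

Suppose (3) holds. As in the previous proof, domains other than $S$ have finite stabilizers in $H$. By Proposition \ref{p:stabilizer}, $H$ contains no bounded IP-sequence. By Theorem \ref{t:known}, its finite subgroups have bounded order, and each infinite subgroup has an element of infinite order, which is loxodromic. So Theorem \ref{t:criterion}(b) shows that the orbit maps are quasi-isometric embeddings. Then $H$ is a hyperbolic group whose boundary, being homeomorphic to $\Lambda(H)$, is totally disconnected. Hence $H$ is virtually free.
\end{proof}

\section{A counterexample among square complexes}\label{s:example}

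\subsection{A tiling with a marked diagonal}
A \emph{tile} is a unit square with colored north, south, east and west sides. In a tiling, tiles are placed by translation and adjacent sides have equal colors. The tile in position $(i,j)$ covers $[i,i+1]\times[j,j+1]$. A set of tiles is \emph{deterministic} if each tile is determined by the colors of any two adjacent sides.

Kari and Papasoglu \cite{KP} used deterministic tile sets to build nonpositively curved square complexes. The idea of marking a single diagonal deterministically is due to Lukkarila \cite{Luk}, and Le Gloannec and Ollinger \cite{LO} treat general substitutions. We give a direct proof of the statement we need.

\begin{lem}\label{l:tiles}
There is a tiling of the plane by a finite deterministic set of tiles with two properties. No tile occurs both on and off the diagonal $i=j$, and distinct diagonal tiles have distinct colors on each of their four sides.
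\end{lem}
\begin{proof}
Let $v$ be the $2$--adic valuation. Call a point $(x,y)\in\Z^2$ with $xy\neq0$ a \emph{horizontal junction} if $v(x)=v(y)+1$, and a \emph{vertical junction} if $v(y)=v(x)+1$. Let $F(p)$ record the residue of $p$ modulo $8$, its junction type if it has one, and whether its coordinates are equal.

For $e\in\{0,1\}^2$, the value $F(2p+e)$ is determined by $F(p)$ and $e$. Indeed, doubling preserves junction type, and the type of a point with an odd coordinate depends only on its residue modulo $4$. Let $I=\{-3,\ldots,3\}^2$, and let $W(m)$ be the function $u\mapsto F(m+u)$ on $I$. It follows that
\begin{equation}\label{e:window}
W(m)\text{ and }u\in I\text{ determine }W(2m+u).
\end{equation}

We now label the unit edges of the grid. The horizontal line at height $2^ky_0$, with $y_0$ odd, is divided by its horizontal junctions into segments of length $2^{k+2}$. Each has midpoint $2^km$ for some $m=(4a,y_0)$, and we label its edges by $W(m)$. Vertical lines are labeled symmetrically. Edges on the two axes get a blank label.

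We claim that $F(p)$, together with the labels of a given horizontal edge and a given vertical edge at $p$, determines the other two labels at $p$. If $p$ is not a junction, then neither label changes at $p$. By symmetry it remains to consider a horizontal junction $p=2^k(4a+2,y_0)$. Write $y_0=8b+t$ with $t\in\{\pm1,\pm3\}$. Both vertical edges at $p$ have label $W(m')$, where $m'=(2a+1,4b)$. The two horizontal labels are $W(2m'+(\pm2,t))$. Either of them reveals $y_0$ modulo $8$, and hence $t$. The claim follows from \eqref{e:window}.

Let $\kappa(p)$ consist of $F(p)$ and the four labels at $p$. For each choice of signs, the values of $\kappa$ at $p\pm(1,0)$ and $p\pm(0,1)$ determine $\kappa(p)$. To see this, let $q$ be the one of these two neighbors which has odd height. The edge leading east from $q$ has label $W(m)$, where $m-q$ is determined by $q$ modulo $4$ and $p-m\in I$. So we can read off $F(p)$, and the claim gives the rest of $\kappa(p)$.

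Color each unit edge by the ordered pair of values of $\kappa$ at its ends. We have just shown that the resulting finite set of tiles is deterministic. The southwest corner of a tile shows whether it is on the diagonal. Finally, append the name of the tile in position $(i,i)$ to the color of each horizontal edge in column $i$ and each vertical edge in row $i$. The tiles remain deterministic and still detect the diagonal, and a diagonal tile is now determined by any one side.
\end{proof}

\subsection{The complex and the subgroup}
Keep only the tiles that occur in the half-plane $j\geq i$. Recolor the south and east sides of each diagonal tile with two new colors, used on no other side of any tile. The resulting set is still deterministic and still tiles the half-plane. We regard horizontal and vertical colors as distinct.

Let $Q$ have one vertex, one oriented loop for each color, and one square for each tile, with sides oriented east or north. The link of the vertex is bipartite, and it has no double edges by determinism. So $\widetilde Q$ is a CAT(0) square complex. An edge of $\widetilde Q$ carrying a new color lies in exactly one square.

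Call a hyperplane of $\widetilde Q$ a \emph{column} or a \emph{row} according as it is dual to horizontal or vertical edges. Hyperplanes of the same kind never cross, and a row and a column cross in at most one square.

For each diagonal tile $t$, let $a_t\in\pi_1Q$ be represented by the path across $t$ from its southwest corner to its northeast corner. Let $H$ be generated by the elements $a_t$.

\begin{proof}[Proof of Theorem \ref{t:example}]
\emph{Step 1: $H$ is free and undistorted.}
A reduced word in the $a_t^{\pm1}$, finite or not, lifts to a chain of squares $s_i$ and vertices $p_i$, where $p_i$ and $p_{i+1}$ are opposite corners of $s_i$. Let $A_i$ and $B_i$ be the column and row through $s_i$. Mark with $+$ their half-spaces containing $p_{i+1}$, and with $-$ those containing $p_i$.

The horizontal sides of $s_{i-1}$ and $s_i$ at $p_i$ are distinct. If the two letters have the same sign, this is because one side enters $p_i$ and the other leaves it. Otherwise they are corresponding sides of different diagonal tiles, and so have different colors. Hence $A_{i-1}$ and $A_i$ are distinct and disjoint. The vertices $p_{i-1},p_i,p_{i+1}$ occupy three of the four intersections of their half-spaces. So the fourth is empty, which says that $A_i^+\subsetneq A_{i-1}^+$. In the same way, $B_i^+\subsetneq B_{i-1}^+$.

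Thus all the $A_i$ and $B_i$ are distinct, and $p_0$ and $p_k$ are at combinatorial distance $2k$. So $H$ is free on the $a_t$ and is undistorted.

For $i<j$, the vertices $p_i,p_j,p_{j+1}$ show that $A_i$ crosses $B_j$ if and only if $A_i^-\cap B_j^+\neq\emptyset$. By nesting,
\begin{equation}\label{e:cross}
\text{if $A_i$ crosses $B_j$ and $i\leq i'\leq j'\leq j$, then $A_{i'}$ crosses $B_{j'}$.}
\end{equation}
The same statements hold with rows and columns exchanged.

\emph{Step 2: crossings along a periodic word have bounded range.}
Let $h\in H$ be given by a cyclically reduced word of length $n\geq1$. Form the chain of its bi-infinite power, so that $hs_i=s_{i+n}$. We claim that there is an $N$ such that $A_i$ and $B_j$ are disjoint whenever $|i-j|\geq N$.

Suppose not. After inverting $h$ if necessary, periodicity and \eqref{e:cross} show that $A_i$ crosses $B_j$ for all $i\leq j$. Call the square of intersection $s_{i,j}$, so that $s_{i,i}=s_i$. The squares $s_{i,j}$ and $s_{i,j+1}$ are consecutive along the tree $A_i$. Otherwise the row through an intermediate square would separate $B_j$ from $B_{j+1}$, although both are dual to edges at $p_{j+1}$. So the side of $s_{i,j}$ lying in $B_j^+$ is also a side of $s_{i,j+1}$. Likewise, the side of $s_{i,j}$ lying in $A_i^-$ is also a side of $s_{i-1,j}$.

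If the $i$th letter were negative, the side of $s_i$ in $B_i^+$ would be its south side, which lies in no other square. So all letters are positive, and the edges dual to $A_i$ and $B_j$ point toward $A_i^+$ and $B_j^+$. The tiles $\tau_{i,j}$ underlying the squares $s_{i,j}$ therefore form a tiling of the half-plane $j\geq i$.

Consider its layers $L_k=(\tau_{i,i+k})_{i\in\Z}$ for $k\geq0$. The layer $L_{k+1}$ gives the north and west colors of every tile of $L_k$, and so determines $L_k$. Every layer has period $n$, so $L_k=L_{k+m}$ for some $k\geq0$ and $m\geq1$. Descending, we find that $L_0=L_m$. (A similar pigeonhole argument appears in \cite[Section 2]{She}.) Thus $\tau_{0,m}$ is a diagonal tile whose south color is the north color of $\tau_{0,m-1}$. This is impossible, and the claim is proved.

\emph{Step 3: $H$ is purely loxodromic.}
Every nontrivial element of $H$ is conjugate to some $h$ as in Step 2, and we may take $N$ to be a multiple of $n$. The hyperplanes
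\[A_0,\ B_N,\ A_{2N},\ B_{3N},\ \ldots\]
are disjoint and have nested positive half-spaces. No hyperplane meets two consecutive terms, since one is a row and the other a column. By nesting, no hyperplane meets more than one term.

A path in the contact graph from $A_0$ to $A_{2kN}=h^{2kN/n}A_0$ must, for each of the $2k-1$ terms separating these two, have a vertex equal to or crossing that term. Its length is therefore at least $2k-2$. So $h$ is loxodromic.

\emph{Step 4: the orbit map and stability.}
Let $t_i$ be the tile in position $(i,i)$ of the original half-plane tiling, and let $h_k=a_{t_0}\cdots a_{t_{k-1}}$. The tiling defines a map from the tiled region to $Q$. This lifts to $\widetilde Q$, sending the point $(i,i)$ to $p_i=h_ip_0$. The column $A_0$ crosses the row $B_{k-1}$, and their carriers contain $p_0$ and $h_kp_0$ respectively. So the distinct elements $h_k$ move a vertex of the contact graph a bounded distance. Hence the orbit map is not a quasi-isometric embedding.

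Now consider two edge paths from $(0,0)$ to $(k,k)$: the staircase through the points $(i,i)$, and the path with a single corner at $(0,k)$. Both have length $2k$, so both map to geodesics by Step 1. The path from $(0,k)$ east to $(i,k)$ and then south to $(i,i)$ has length $k$, and its image crosses no hyperplane twice. So the image of $(0,k)$ is at distance $k$ from each of $p_0,\ldots,p_k$. The two geodesics are thus at Hausdorff distance at least $k-1$. Since the $1$--skeleton of $\widetilde Q$ is a Cayley graph of $\pi_1Q$, the subgroup $H$ is not stable.
\end{proof}

\end{document}
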